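\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\idisc}{\mathsf{idisc}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Discrepancy of Random and Worst-Case Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the offline $d$-dimensional interval discrepancy problem: color $T$ points of $[0,1]^d$ with $\pm1$ so that every interval along every coordinate is nearly balanced. Equivalently, we balance all prefixes of $d$ permutations of $[T]$. Beck conjectured that the discrepancy is bounded for $d=3$. This fails in the worst case, where the known bounds are $\Omega(\sqrt d+\log T)$ and $O(\sqrt d\log T)$. These bounds have also served as the offline benchmark for the stochastic version of the problem, in which the points are uniformly random.

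\medskip
We show that for random points the dependence on $T$ disappears. For every fixed $d$, with high probability, the discrepancy of $d$ random permutations is $\pi\sqrt{d/(8\ln 2)}+O(1)$. In particular, Beck's conjecture holds for almost all triples of permutations. For large $d$ and even $T$ we determine the discrepancy exactly, except for a sparse set of $d$ where two consecutive values remain possible.

\medskip
We also construct $d$ permutations with discrepancy $\Omega(\sqrt{d\log(T/d)})$, which rules out a worst-case bound of the form $O(\sqrt d+\log T)$.

\medskip
The main technical ingredient is an inequality for the rate at which two correlated random walks stay in an interval.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}Suppose that $T$ points of $[0,1]^d$ must be given signs so that, along each of the $d$ axes, every interval contains almost as many positive points as negative ones. Only the order of the points along each axis matters, so an instance is a list $\pi=(\pi_1,\ldots,\pi_d)$ of permutations of $[T]$. Its \emph{discrepancy} is
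\[
\disc(\pi):=\min_{\chi\in\{\pm1\}^T}\ \max_{j\in[d]}\ \max_{t\in[T]}\ \big|\chi(\pi_j(1))+\cdots+\chi(\pi_j(t))\big| .
\]
The \emph{interval discrepancy} $\idisc(\pi)$ is defined in the same way, with all intervals in place of prefixes. Thus $\disc(\pi)\le\idisc(\pi)\le2\,\disc(\pi)$. A random coloring gives a bound of order $\sqrt T$ for fixed $d$, and the question is how much of this dependence on $T$ is necessary.

\paragraph{Worst-case setting.}
Two permutations always have discrepancy one \cite{Spe87}, and Beck conjectured that three permutations have bounded discrepancy. The conjecture gained further interest through its connection to bin packing \cite{EPR13}. Bohus \cite{Boh90} proved the bound $O(d\log T)$, and Spencer, Srinivasan and Tetali \cite{SST01} improved it to $O(\sqrt d\log T)$. Newman, Neiman and Nikolov \cite{NNN12} disproved the conjecture by exhibiting three permutations with discrepancy $\Omega(\log T)$. Franks \cite{Fra21} simplified their proof, and obtained an $\Omega(\sqrt{\log T})$ bound on the root-mean-square discrepancy of six permutations. Hadamard matrices give a separate lower bound of $\Omega(\sqrt d)$ when $T\ge d$.

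\paragraph{Stochastic setting.}
Bansal, Jiang, Singla and Sinha \cite{BJSS20} studied the problem for independent uniform points that arrive online. They kept the discrepancy at $O(d\log^3T)$ at all times, and the algorithm of Kulkarni, Reis and Rothvoss \cite{KRR24} improves this to $O(\sqrt d\log^{3/2}T)$ for $d\le T$. If the coloring must be balanced at \emph{all times}, then growth in $T$ is unavoidable even offline and even for $d=1$, by Wei's recent $\Omega(\log^{3/2}T)$ bound for random points in the plane \cite{Wei26}.

The offline benchmark used in \cite{BJSS20} is the permutation problem above. However, its logarithmic lower bound needs a carefully arranged point set, whereas uniform points give independent uniformly random permutations. This leaves a basic question: what is the offline optimum on the inputs that the online algorithms actually receive? To the best of our knowledge, no bound independent of $T$ was known for any $d\ge3$.

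\paragraph{Previous work and challenges.}
Partial coloring fixes a constant fraction of the signs in each round, at a cost of $O(\sqrt d)$. The factor $\log T$ is the number of rounds. The recent proof of the Koml\'os conjecture \cite{GFL26} does not directly remove it, since each point lies in about $d\log T$ dyadic blocks and a prefix can be a union of $\log T$ blocks.

One can also cut each permutation into short blocks and view them as a sparse random set system. The bounds for such systems \cite{EL19,BM20} make each block sum small, but these errors can add up along a prefix. Methods that reach discrepancy at most one for random set systems \cite{HR19,AN22} require the number of points to exceed the number of sets by at least a logarithmic factor. In our problem the number of blocks is linear in $T$.

\subsection{Our Discrepancy Bounds}

Throughout, ``with high probability'' means with probability tending to one as $T\to\infty$, with $d$ fixed. We first show that random permutations behave as Beck predicted.

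\begin{theorem}[Random permutations]\label{thm:main}
There is an absolute constant $C$ such that, for every $d$, independent uniformly random permutations $\pi_1,\ldots,\pi_d$ of $[T]$ satisfy, with high probability,
\[
\left|\disc(\pi)-\pi\sqrt{\frac{d}{8\ln2}}\right|\le C
\qquad\text{and}\qquad
\left|\idisc(\pi)-\pi\sqrt{\frac{d}{2\ln2}}\right|\le C .
\]
\end{theorem}

For large $d$ we can say more. Define
\[
\beta_d:=\frac{\pi}{2\arccos(2^{-1/d})}=\pi\sqrt{\frac d{8\ln2}}+O(d^{-1/2})\approx1.334\sqrt d .
\]

\begin{theorem}[Exact value]\label{thm:exact}
There is an absolute constant $d_0$ such that for every $d\ge d_0$, with high probability as $T\to\infty$ through even values,
\[
\lceil\beta_d\rceil-1\ \le\ \disc(\pi)\ \le\ \lceil\beta_d+1/d\rceil-1 .
\]
\end{theorem}

The two sides are equal unless $[\beta_d,\beta_d+1/d)$ contains an integer.

\medskip\noindent\textbf{Remark:} Both theorems apply to points drawn from any product distribution with continuous marginals, since the resulting permutations are independent and uniform.

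\paragraph{Worst-case permutations.}
The known lower bounds are consistent with a worst-case value of $O(\sqrt d+\log T)$. Our next result shows that the two parameters do interact.

\begin{theorem}[Worst-case lower bound]\label{thm:worst}
For all $T\ge d\ge3$, there are $d$ permutations of $[T]$ with discrepancy $\Omega\big(\sqrt{d\log(2T/d)}\big)$.
\end{theorem}

For example, at $T=d^2$ this raises the lower bound from $\Omega(\sqrt d)$ to $\Omega(\sqrt{d\log d})$. We do not determine the worst-case order: for $T\ge d^2$, a gap of up to $\sqrt{\log T}$ remains. Our upper bounds are also not algorithmic, and they are proved only for fixed $d$.

\subsection{Our Framework}

We count good colorings directly, so there are no rounds to pay for. When a fixed coloring is read along a random permutation, its prefix sums form a random bridge. The first moment is therefore governed by the rate at which one walk stays in an interval. The second moment is governed by the same rate for two correlated walks. The second moment method then gives a constant probability of success, and the small subgraph conditioning method of Robinson and Wormald \cite{RW94,Jan95} raises it to $1-o(1)$.

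This outline is familiar from the symmetric binary perceptron \cite{APZ19,ALS21}. There each constraint involves one sum, whereas here each permutation constrains an entire path.

\subsection{Our Inequality for Correlated Walks}\label{sec:introwalks}

Fix an integer $B$. Consider two walks with $\pm1$ steps, started at zero and killed as soon as either one reaches $\pm B$. Suppose that at each time the pair of steps equals $(s,s')$ with probability $(1+\rho ss')/4$. Let $\lambda(\rho)$ be the largest eigenvalue of the transition matrix of this killed pair. A single walk survives at rate $\cos(\pi/2B)$. We put
\[
\gamma:=-\ln\cos\frac{\pi}{2B}\qquad\text{and}\qquad g(\rho):=\ln\frac{\lambda(\rho)}{\lambda(0)} .
\]
So $g(\rho)$ measures how much correlation helps, with $g(0)=0$ and $g(\pm1)=\gamma$. Let $H$ denote the binary entropy function, in bits.

\begin{theorem}[Correlated walks]\label{thm:walks}
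There is an absolute constant $B_0$ such that for every $B\ge B_0$:
\begin{enumerate}
\item[(i)] $g(\rho)\le0.7\,\gamma\rho^2$ for $|\rho|\le1/50$;
\item[(ii)] $g(\rho)\le\gamma\big(1-H(\tfrac{1-\rho}2)+B^{-4}\big)$ for $|\rho|\le1$.
\end{enumerate}
\end{theorem}

The core of part (ii) is a discrete version of the bound of Hooker and Protter \cite{HP60} on the first Dirichlet eigenvalue of a rhombus.

\subsubsection*{Paper Organization}

We outline the proofs in \S\ref{sec:overview} and prove Theorem~\ref{thm:walks} in \S\ref{sec:walks}. Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in \S\ref{sec:random}, and Theorem~\ref{thm:worst} in \S\ref{sec:worst}. We end with open problems in \S\ref{sec:open}.

\section{Proof Overview}\label{sec:overview}

\subsection{One Coloring: The Threshold}

A balanced coloring keeps all prefix sums of one random permutation strictly between $-B$ and $B$ with probability roughly $e^{-\gamma T}$. The expected number of colorings that do so for all $d$ permutations is roughly $2^Te^{-d\gamma T}$. This changes from exponentially small to exponentially large at $d\gamma=\ln2$, that is, at $B=\beta_d$. The lower bounds follow from this calculation.

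\subsection{Two Colorings: Entropy versus Survival}

Among all pairs of balanced colorings, the fraction with correlation $\rho$ is roughly $e^{-TI(\rho)}$, where
\[
I(\rho):=\ln2\cdot\big(1-H(\tfrac{1-\rho}2)\big)\ \ge\ \rho^2/2 .
\]
Such a pair is more likely to be good than an uncorrelated pair, by a factor of at most about $e^{Tg(\rho)}$ per permutation. The second moment method needs $d\,g(\rho)<I(\rho)$ for every $\rho\ne0$. At the threshold $d\gamma=\ln2$, this says that $g(\rho)/\gamma$ lies below $1-H(\frac{1-\rho}2)$.

For large $B$, a linear change of variables turns the two walks into a planar Brownian motion in a rhombus. The Hooker--Protter bound then suggests $g(\rho)/\gamma\le1-\sqrt{1-\rho^2}$, which is enough. The difficulty is that the inequality we need is tight at $\rho=0$ and at $\rho=\pm1$, so the error of the Brownian approximation cannot be absorbed there. We use a perturbation argument near $0$ and convexity near $\pm1$.

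\subsection{Short Cycles}

The second moment exceeds the square of the first by a constant factor. The reason is local. Nearby steps of a confined walk are correlated, so the number of good colorings is affected when, say, two points are close to each other in two different permutations. More generally it is affected by every short cycle of such coincidences. We show that these cycles account for the entire constant factor.

\subsection{The Worst Case: A Martingale with Large Steps}

The three permutations of \cite{NNN12} list the leaves of a ternary tree. Every subtree has an odd sum, and a fixed linear combination of prefix sums is a martingale along a random root-to-leaf path. We place $m$ points at each leaf, and use one triple of permutations for each row of an $m\times m$ Hadamard matrix. A subtree sum is now a vector of $m$ odd numbers. Hence, for an average row, the martingale gains variance $\Omega(m)$ per level.

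\section{Estimates for Correlated Walks}\label{sec:walks}

In this section, $O(\cdot)$ and $o(\cdot)$ refer to $B\to\infty$, with absolute constants. Write $\theta=\pi/2B$ and $c=\cos\theta$, so that $\gamma=-\ln c=\theta^2/2+O(\theta^4)$. Functions on $\Lambda=\{-B+1,\ldots,B-1\}$ are extended by zero. Define operators on such functions by
\[
Af(x)=\frac{f(x+1)+f(x-1)}2,\qquad Df(x)=\frac{f(x+1)-f(x-1)}2 .
\]
The eigenvectors of $A$ are $\sin(i\theta(x+B))$ for $1\le i\le2B-1$, with eigenvalues $\cos(i\theta)$. They are even functions when $i$ is odd, and odd functions when $i$ is even. The top eigenvector is $h(x)=\cos(\theta x)$, and $\|h\|_2^2=B$.

The pair of walks lives on $\Omega=\{(x,y)\in\Lambda^2:x\equiv y\bmod2\}$. Its transition matrix is the symmetric nonnegative matrix
\[
M_\rho=A\otimes A+\rho V,\qquad V=D\otimes D,
\]
restricted to $\Omega$. The function $\lambda(\rho)$ is convex, being a maximum of linear functions of $\rho$. It is even, by the reflection $y\mapsto-y$. Also $\lambda(0)=c^2$ and $\lambda(1)=c$. From now on we take $\rho\ge0$ and write $\delta=(1-\rho)/2$.

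\subsection{Weak Correlation}

\begin{proof}[Proof of Theorem~\ref{thm:walks}(i)]
Let $\phi$ be the unit vector on $\Omega$ proportional to $h(x)h(y)$, and let $K=c^2-M_0$. On $\Lambda^2$, the eigenvalue $c^2$ of $A\otimes A$ has multiplicity two, with one copy on $\Omega$ and one on its complement. All other eigenvalues are at most $c\cos2\theta$. Hence on the orthogonal complement of $\phi$,
\[
1-M_0\ \preceq\ \frac{1-c\cos2\theta}{c^2-c\cos2\theta}\,K\ =\ \Big(\frac53+o(1)\Big)K\ \preceq\ 2K .
\]
Since $M_0\pm V=M_{\pm1}\preceq1$, it follows that
\begin{equation}\label{eq:relative}
|\ip f{Vf}|\le2\ip f{Kf}\qquad\text{for all }f\perp\phi .
\end{equation}

Next, $Dh(x)=-\sin\theta\sin(\theta x)$. So $V\phi$ is odd in each variable, $\ip\phi{V\phi}=0$, and a comparison of Riemann sums gives $\|V\phi\|_2^2=(1+o(1))\theta^4$. The functions that are odd in each variable form an invariant subspace of $K$, on which $K\succeq c^2-\cos^22\theta=(3+o(1))\theta^2$. By Cauchy--Schwarz,
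\begin{equation}\label{eq:cross}
\ip{V\phi}f^2\le\Big(\frac13+o(1)\Big)\theta^2\ip f{Kf}\qquad\text{for all }f .
\end{equation}

Write an arbitrary unit vector as $F=a\phi+f$ with $f\perp\phi$. Using \eqref{eq:relative} and \eqref{eq:cross}, and then maximizing over the value of $\ip f{Kf}$, we get
\[
\ip F{M_\rho F}-c^2\ \le\ -(1-2\rho)\ip f{Kf}+2\rho\,|\ip{V\phi}f|\ \le\ \frac{(1+o(1))\,\theta^2\rho^2}{3(1-2\rho)} .
\]
For $\rho\le1/50$ this yields $g(\rho)\le(\lambda(\rho)-c^2)/c^2\le(25/36+o(1))\gamma\rho^2$, and $25/36<0.7$.
\end{proof}

\subsection{Strong Correlation}

The next lemma adapts the Hooker--Protter bound to the lattice.

\begin{lemma}\label{lem:rhombus}
If $\delta\ge\theta^{1/4}$, then $\lambda(\rho)\le1-\gamma\big(1+\sqrt{1-\rho^2}-O(\theta^{1/4})\big)$.
\end{lemma}

\begin{proof}
Let $e_\pm=(1,\pm1)$ and $\alpha_\pm=(1\pm\rho)/2$. The pair of walks takes each of the steps $e_\pm$ and $-e_\pm$ with probability $\alpha_\pm/2$. Put $\eta=\theta^{1/4}$ and $\omega=(1-\eta)\theta$, and define
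\[
U(x,y)=\ln\cos(\omega x)+\ln\cos(\omega y),\qquad
\kappa=\frac{\sqrt{\alpha_+}+\sqrt{\alpha_-}}2,\qquad k_\pm=\frac\kappa{\sqrt{\alpha_\pm}} .
\]
These choices give
\begin{equation}\label{eq:choice}
\alpha_\pm k_\pm^2=\kappa^2,\qquad \alpha_+k_++\alpha_-k_-=2\kappa^2=\frac{1+\sqrt{1-\rho^2}}2 .
\end{equation}

For an edge $\{a,b\}$ in direction $e_\pm$, apply the inequality $2f(a)f(b)\le rf(a)^2+r^{-1}f(b)^2$ with $r=\exp(k_\pm(U(b)-U(a)))$. Summing over all edges shows that
\begin{equation}\label{eq:schur}
\lambda(\rho)\le\max_{a\in\Omega}\ \sum_\pm\alpha_\pm\,\frac{e^{k_\pm(U(a+e_\pm)-U(a))}+e^{k_\pm(U(a-e_\pm)-U(a))}}2 .
\end{equation}
Including the edges that leave $\Omega$ only increases the right side.

On $[-B,B]$ we have $\cos(\omega x)\ge\eta$, so the derivatives of $U$ of order $i\le4$ are $O((\theta/\eta)^i)$. Also $k_\pm\le\delta^{-1/2}\le\theta^{-1/8}$. Expand each fraction in \eqref{eq:schur} along its direction. The odd terms cancel, and the fourth-order remainder is $O((\theta^{-1/8}\theta/\eta)^4)=O(\theta^{5/2})$. With $a=(x,y)$, $p=\tan(\omega x)$ and $q=\tan(\omega y)$, the fraction equals
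\[
1-\frac{k_\pm\omega^2}2(2+p^2+q^2)+\frac{k_\pm^2\omega^2}2(p\pm q)^2+O(\theta^{5/2}) .
\]
When we average with weights $\alpha_\pm$, all terms involving $p$ and $q$ cancel by \eqref{eq:choice}. What remains is $1-2\kappa^2\omega^2+O(\theta^{5/2})$. Since $\omega^2/2=\gamma(1-O(\theta^{1/4}))$, the lemma follows.
\end{proof}

We also need a quantitative form of a standard bound on entropy.

\begin{claim}\label{claim:entropy}
There is an absolute $c_0>0$ such that $\sqrt{1-\rho^2}-H(\delta)\ge c_0\sqrt\delta$ whenever $\rho\ge1/50$.
\end{claim}

\begin{proof}
We have $1-H(\delta)=\sum_{i\ge1}a_i\rho^{2i}$ and $1-\sqrt{1-\rho^2}=\sum_{i\ge1}b_i\rho^{2i}$, where
\[
a_i=\frac1{2i(2i-1)\ln2},\qquad b_i=\frac1{(2i-1)4^i}\binom{2i}i,\qquad\sum_ia_i=\sum_ib_i=1 .
\]
The ratio $a_i/b_i$ is multiplied by $2i/(2i+1)$ when $i$ increases by one, and $a_2/b_2=2/(3\ln2)<1$. So $a_i<b_i$ for all $i\ge2$. For $0<\rho<1$ this gives
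\[
\sqrt{1-\rho^2}-H(\delta)=\sum_i(a_i-b_i)\rho^{2i}>\rho^2\sum_i(a_i-b_i)=0 .
\]
The left side divided by $\sqrt\delta$ tends to $2$ as $\delta\to0$. The claim follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}(ii)]
For $\rho\le1/50$, use part (i) and $1-H(\delta)\ge\rho^2/(2\ln2)\ge0.7\rho^2$.

Let $\delta_0=\theta^{1/4}$. If $\rho\ge1/50$ and $\delta\ge\delta_0$, then Lemma~\ref{lem:rhombus} and Claim~\ref{claim:entropy} give
\[
g(\rho)\le\lambda(\rho)-1+2\gamma\le\gamma\big(1-H(\delta)-c_0\theta^{1/8}+O(\theta^{1/4})\big)\le\gamma(1-H(\delta)) .
\]

Finally, suppose $\delta<\delta_0$. Since $c\ge1-\gamma$, Lemma~\ref{lem:rhombus} gives $\lambda(1-2\delta_0)\le c-\gamma\sqrt{\delta_0}$. By convexity and $\lambda(1)=c$, we get $\lambda(\rho)\le c-\gamma\delta/\sqrt{\delta_0}$. Hence $g(\rho)\le\gamma(1-\delta/\sqrt{\delta_0})$. It remains to note that
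\[
H(\delta)-\frac\delta{\sqrt{\delta_0}}\ \le\ \delta\Big(\log_2\frac e\delta-\theta^{-1/8}\Big)\ \le\ 2\cdot2^{-\theta^{-1/8}}\ \le\ B^{-4} . \qedhere
\]
\end{proof}

\section{Random Permutations: Tight Bounds}\label{sec:random}

Both upper bounds come from the following statement.

\begin{proposition}\label{prop:upper}
There is an absolute constant $B_1$ with the following property. Let $d\ge2$, and let $B\ge B_1$ be an integer such that $d\gamma\le(1-B^{-3})\ln2$. Then $\disc(\pi)\le B-1$ with high probability as $T\to\infty$ through even values.
\end{proposition}

We first show why it implies the theorems. From here on, $O(\cdot)$ and $o(\cdot)$ refer to $T\to\infty$, with constants that may depend on $B$ and $d$. The letter $q$ denotes a constant in $(0,1)$ that may change from line to line. An exponent $T$ on a matrix always denotes a power.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:exact}]
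The case $d=1$ is trivial. Otherwise take $B=\max\{B_1,\lceil\beta_d+1/d\rceil\}$. The function $-\theta^{-2}\ln\cos\theta$ is increasing on $(0,\pi/2)$ and is at least $1/2$. Since $-d\ln\cos(\pi/2\beta_d)=\ln2$, this gives $d\le\beta_d^2\le B^2$ and
\[
d\gamma\le\Big(\frac{\beta_d}B\Big)^2\ln2\le\Big(1-\frac1{dB}\Big)\ln2\le(1-B^{-3})\ln2 .
\]
So Proposition~\ref{prop:upper} applies, and for large $d$ we have $B=\lceil\beta_d+1/d\rceil$. If $T$ is odd, we delete one point, color the others, and color the deleted point arbitrarily. This adds at most one to the discrepancy. Lastly, $\idisc\le2\,\disc$.
\end{proof}

\subsection{Preliminaries: Confined Bridges}

Let $T$ be even. Let $\CB$ be the set of sequences in $\{\pm1\}^T$ with sum zero. Let $\CG\subseteq\CB$ consist of those whose partial sums all lie in $\Lambda$. We count good colorings by
\[
Y:=\big|\{\chi\in\CB:\ \chi\circ\pi_j\in\CG\text{ for all }j\in[d]\}\big| ,
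\]
and our goal is to show that $Y>0$ with high probability.

\begin{lemma}\label{lem:mixing}
Let $B\ge3$ and let $s$ be uniform in $\CG$.
\begin{enumerate}
\item[(a)] We have $\E[s_i]=0$ and $|\E[s_is_{i'}]|=O(q^{|i-i'|})$.
\item[(b)] There are numbers $r(\epsilon,a)\in(-1,1)$, indexed by a parity $\epsilon$ and a nonzero integer $a$, with the following property. Fix finitely many pairs $(\epsilon_b,a_b)$. Choose positions $i_b$ of parity $\epsilon_b$ whose distances from each other, from $0$ and from $T$ tend to infinity. Then the pairs $(s_{i_b},s_{i_b+a_b})$ are asymptotically independent, and the $b$-th pair equals $(\sigma,\sigma')$ with probability tending to $(1+r(\epsilon_b,a_b)\sigma\sigma')/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectral decomposition of $A$ gives
\begin{equation}\label{eq:powers}
A^m(x,y)=\frac2B\,c^m\,h(x)h(y)\big(1+O(q^m)\big)\qquad\text{whenever }x-y\equiv m\bmod2 .
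\end{equation}
Suppose we prescribe the partial sums of $s$ in some disjoint windows. The probability of this event is a product with a factor $1/2$ for each step inside a window and a factor $A^m(x,y)$ for each gap, divided by $A^T(0,0)$. By \eqref{eq:powers}, it factorizes across a gap of length $m$, up to a relative error $O(q^m)$. Moreover $\CG$ is invariant under $s\mapsto-s$. These two facts give (a) and the limits in (b).

Every admissible path in a window, with the correct starting parity, has positive limiting probability. Starting from $0$ or from $-1$, both $+,-,+,-,\ldots$ and $+,+,-,+,-,\ldots$ are admissible. At any given distance, they give opposite values to the product of the first step and the later step. Hence $|r(\epsilon,a)|<1$.
\end{proof}

Define
\[
w:=\frac12\sum_{\epsilon\in\{0,1\}}\ \sum_{a\ne0}r(\epsilon,a)^2 .
\]
For two sequences $s,s'$, let $R=\sum_is_is'_i$ be their overlap. If $s,s'$ are independent and uniform in $\CG$, then Lemma~\ref{lem:mixing} gives $\E[R]=0$ and
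\begin{equation}\label{eq:variance}
\frac{\E[R^2]}T=\frac1T\sum_{i,i'}\E[s_is_{i'}]^2\ \longrightarrow\ 1+w .
\end{equation}

\subsection{The Second Moment}

\begin{lemma}\label{lem:second}
Under the assumptions of Proposition~\ref{prop:upper}, we have $dw<1$ and
\[
\frac{\E[Y^2]}{\E[Y]^2}\ \longrightarrow\ (1+w)^{-(d-1)/2}\,\big(1-(d-1)w\big)^{-1/2} .
\]
\end{lemma}

\begin{proof}
Let $P_0$ and $P_1$ be the laws of $R$ when $s,s'$ are independent and uniform in $\CB$ and in $\CG$, respectively. Write $\E_1$ for expectation in the second case. Both laws are supported on $T+4\Z$.

Suppose $\chi,\chi'\in\CB$ have overlap $z$. Then $(\chi\circ\pi_j,\chi'\circ\pi_j)$ is uniform among the pairs in $\CB^2$ with that overlap. It lies in $\CG^2$ with probability $(|\CG|/|\CB|)^2P_1(z)/P_0(z)$. Therefore
\begin{equation}\label{eq:sum}
\frac{\E[Y^2]}{\E[Y]^2}=\sum_zP_0(z)\left(\frac{P_1(z)}{P_0(z)}\right)^d .
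\end{equation}
We write $z=\rho T$ and estimate the terms.

\paragraph{Entropy beats survival.}
For $|\rho|\le1/50$, Theorem~\ref{thm:walks}(i) gives $d\,g(\rho)\le0.49\rho^2$. For $|\rho|\ge1/50$, part (ii) gives
\[
I(\rho)-d\,g(\rho)\ge B^{-3}I(\rho)-B^{-4}\ln2 ,
\]
which is a positive constant if $B_1$ is large enough. So there is $c_1>0$ with
\begin{equation}\label{eq:margin}
I(\rho)-d\,g(\rho)\ge c_1\rho^2\qquad\text{for all }|\rho|\le1 .
\end{equation}

\paragraph{Large overlaps.}
We have $M_0^T(0,0)=A^T(0,0)^2\ge c^{2T}/B^2$, where $0$ also denotes the origin of $\Omega$. Hence
\[
\E_1\prod_i(1+\rho s_is'_i)=\frac{M_\rho^T(0,0)}{M_0^T(0,0)}\le B^2e^{Tg(\rho)} .
\]
The product is nonnegative, and it equals $e^{TI(\rho)}$ when $R=\rho T$. Thus $P_1(z)\le B^2e^{T(g(\rho)-I(\rho))}$. Also,
\[
P_0(z)=\binom{T/2}{(T-z)/4}^2\Big/\binom T{T/2}\ \ge\ \frac{e^{-TI(\rho)}}{(T+1)^2} .
\]
By \eqref{eq:margin}, the terms with $|z|>T^{2/3}$ contribute at most $T^{O(1)}e^{-c_1T^{1/3}}=o(1)$ to \eqref{eq:sum}.

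\paragraph{Small overlaps.}
For $|z|\le T^{2/3}$, Stirling's formula gives, uniformly,
\begin{equation}\label{eq:stirling}
P_0(z)=(1+o(1))\frac4{\sqrt{2\pi T}}\,e^{-TI(\rho)} .
\end{equation}

For complex $\zeta$, let $N(\zeta)$ be the restriction of $(M_0\cosh\zeta+V\sinh\zeta)^2$ to the points of $\Omega$ with even coordinates. Then
\[
\E_1[e^{\zeta R}]=\frac{N(\zeta)^{T/2}(0,0)}{N(0)^{T/2}(0,0)} .
\]
For real $t$, the matrix $N(t)$ is nonnegative and irreducible with a positive diagonal. Its Perron eigenvalue is $(\lambda(\tanh t)\cosh t)^2$. By analytic perturbation of a simple dominant eigenvalue, in a complex neighborhood of zero we have
\begin{equation}\label{eq:mgf}
\E_1[e^{\zeta R}]=\big(\varphi(\zeta)+O(q^T)\big)e^{T\psi(\zeta)} .
\end{equation}
Here $\varphi$ and $\psi$ are analytic, $\varphi(0)=1$, and $\psi(t)=\ln\cosh t+g(\tanh t)$ for real $t$. By \eqref{eq:variance}, $\psi'(0)=0$ and $\psi''(0)=1+w$. So $w=g''(0)$, and Theorem~\ref{thm:walks}(i) gives $dw\le1.4\ln2<1$. Since $\psi''(0)\ge1$, we also have $\operatorname{Re}\psi(t+iu)\le\psi(t)-u^2/4$ for small real $t$ and $u$.

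For $0<|u|\le\pi/4$, the entries of $N(iu)$ are bounded in absolute value by those of $N(0)$. The inequality is strict for the entry $N(iu)(0,0)=\cos(2u)/4$. By irreducibility, $N(iu)$ has strictly smaller spectral radius than $N(0)$. By compactness, for each $u_0>0$ we get $|\E_1[e^{(t+iu)R}]|=O(q^T)$, uniformly for $u_0\le|u|\le\pi/4$ and sufficiently small $|t|$.

We now apply the inversion formula
\[
P_1(z)=\frac2\pi\int_{-\pi/4}^{\pi/4}e^{-(t+iu)z}\,\E_1[e^{(t+iu)R}]\,du
\]
in two ways. Taking $t=0$ gives, uniformly for bounded $y=z/\sqrt T$,
\begin{equation}\label{eq:llt}
P_1(z)=(1+o(1))\frac4{\sqrt{2\pi T(1+w)}}\exp\Big(-\frac{y^2}{2(1+w)}\Big) .
\end{equation}
Taking $\tanh t=\rho$, for which $\psi(t)-t\rho=g(\rho)-I(\rho)$, gives
\begin{equation}\label{eq:tilted}
P_1(z)=O(T^{-1/2})\,e^{T(g(\rho)-I(\rho))}\qquad\text{for }|z|\le T^{2/3} .
\end{equation}

By \eqref{eq:margin}, \eqref{eq:stirling} and \eqref{eq:tilted}, the remaining terms of \eqref{eq:sum} are $O(T^{-1/2}e^{-c_1y^2})$. So we may use \eqref{eq:stirling} and \eqref{eq:llt} and pass to the limit, which is
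\[
\frac{(1+w)^{-d/2}}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\exp\Big(-\frac{y^2}2\Big(1-\frac{dw}{1+w}\Big)\Big)dy
=(1+w)^{-(d-1)/2}\big(1-(d-1)w\big)^{-1/2} . \qedhere
\]
\end{proof}

\subsection{Conditioning on Short Cycles}

We use the following form of small subgraph conditioning. Here $(X)_m$ denotes the falling factorial.

\begin{theorem}[\cite{Jan95}; see also {\cite[Theorem 4.1]{Wor99}}]\label{thm:janson}
Let $Y\ge0$ be a random variable with $\E[Y]>0$, and let $X_P$ be countably many nonnegative integer random variables, all depending on $T$. Let $\mu_P>0$ and $\xi_P>-1$ be constants with $\sum_P\mu_P\xi_P^2<\infty$. Suppose that:
\begin{enumerate}
\item[(a)] any finitely many $X_P$ converge to independent Poisson variables with means $\mu_P$;
\item[(b)] $\E\big[Y\prod_P(X_P)_{m_P}\big]/\E[Y]\to\prod_P(\mu_P(1+\xi_P))^{m_P}$ for all finitely supported nonnegative integers $(m_P)$;
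\item[(c)] $\E[Y^2]/\E[Y]^2\le\exp\big(\sum_P\mu_P\xi_P^2\big)+o(1)$.
\end{enumerate}
Then $\Prob[Y>0]\to1$.
\end{theorem}

Let $\pos_j(u)=\pi_j^{-1}(u)$. A \emph{link} of type $(j,\epsilon,a)$ from a point $u$ to a point $u'$ is the event that $\pos_j(u)$ has parity $\epsilon$ and $\pos_j(u')=\pos_j(u)+a$. A \emph{pattern} of length $\ell\ge2$ is a list of types $(j_b,\epsilon_b,a_b)$ for $b\in\Z_\ell$, with $a_b\ne0$ and $j_b\ne j_{b+1}$. An \emph{occurrence} of the pattern is a tuple of distinct points $(u_b)_{b\in\Z_\ell}$ with a link of the $b$-th type from $u_b$ to $u_{b+1}$ for every $b$.

The dihedral group of order $2\ell$ acts on patterns and on occurrences. Reversal replaces the type $(j,\epsilon,a)$ by $(j,\epsilon+a,-a)$, and this does not change $r(\epsilon,a)$. A \emph{cycle} is an orbit of occurrences. For an orbit $P$ of patterns, let $X_P$ count the cycles with that pattern, and let $\mathrm{aut}(P)$ be the size of the stabilizer. Put
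\[
\mu_P=\frac{2^{-\ell}}{\mathrm{aut}(P)},\qquad\xi_P=\prod_{b\in\Z_\ell}r(\epsilon_b,a_b)\in(-1,1) .
\]

\begin{lemma}\label{lem:cycles}
Conditions (a) and (b) of Theorem~\ref{thm:janson} hold.
\end{lemma}

\begin{proof}
Weighting the permutations by $Y/\E[Y]$ gives the following \emph{planted} model. Choose $\chi$ uniformly in $\CB$. Independently for each $j$, choose $s^{(j)}$ uniformly in $\CG$, and then choose $\pi_j$ uniformly subject to $\chi\circ\pi_j=s^{(j)}$. We compute the factorial moments in the uniform model and in the planted model. They count ordered tuples of distinct cycles. In both models, for each $j$, the probability that $b$ specified points occupy $b$ specified positions of $\pi_j$ is $O(T^{-b})$, even after conditioning on $\chi$.

\paragraph{Overlapping cycles.}
Fix the way in which the cycles of a tuple share points. For each $j$, group the points touched by links of $\pi_j$ into the connected components of those links. Let $G$ be the bipartite incidence graph between points and components.

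The position of one point of a component determines the positions of the others. So the expected number of such tuples is $O(T^{|V(G)|-|E(G)|})$. Every vertex of $G$ has degree at least two. If some vertex has larger degree, the expectation is $O(1/T)$. Otherwise $G$ is a disjoint union of graph cycles, and two cycles of the tuple that share a point must coincide. Hence only tuples of point-disjoint cycles contribute in the limit.

\paragraph{Disjoint cycles.}
Fix the points of such a tuple. Since $j_b\ne j_{b+1}$, the links belonging to any one permutation involve disjoint pairs of points. Each link has $(1+o(1))T/2$ possible positions. Choices in which two links are within distance $\log T$ of each other, or of an end of the permutation, are a vanishing fraction of all choices.

In the uniform model, each link therefore contributes a factor $(1+o(1))/(2T)$. Summing over the points gives the limit $\prod_P\mu_P^{m_P}$, which proves (a) by the method of moments.

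In the planted model, condition on $\chi$. By Lemma~\ref{lem:mixing}(b), a link of type $(j,\epsilon,a)$ from $u$ to $u'$ contributes, up to a factor $1+o(1)$,
\[
\frac T2\cdot\frac{1+r(\epsilon,a)\chi(u)\chi(u')}4\cdot\Big(\frac2T\Big)^2=\frac{1+r(\epsilon,a)\chi(u)\chi(u')}{2T} .
\]
The signs of boundedly many points are asymptotically independent and uniform. Expand the product of the numerators around one cycle. Only the empty product and the full product have nonzero mean, so the average is $1+\xi_P$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
There are $(d-1)^\ell+(-1)^\ell(d-1)$ ways to choose $(j_b)_{b\in\Z_\ell}$ with $j_b\ne j_{b+1}$. This expression vanishes for $\ell=1$. An orbit $P$ contains $2\ell/\mathrm{aut}(P)$ patterns. Since $dw<1$,
\[
\sum_P\mu_P\xi_P^2=\sum_{\ell\ge1}\frac{(d-1)^\ell+(-1)^\ell(d-1)}{2\ell}\,w^\ell
=-\frac12\ln\big(1-(d-1)w\big)-\frac{d-1}2\ln(1+w) .
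\]
This is the logarithm of the limit in Lemma~\ref{lem:second}, so condition (c) holds. Theorem~\ref{thm:janson} now gives $Y>0$ with high probability.
\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:exact}]
Here $T$ may have either parity. Let $Q\ge1$ be an integer with $Q+2<2\beta_d$. Fix a coloring $\chi$ whose total is at most $Q$ in absolute value; no other coloring can have interval discrepancy at most $Q$. The sequence $\chi\circ\pi_j$ is uniform among $\Omega(2^T/\sqrt T)$ sequences.

If all its interval sums are at most $Q$ in absolute value, then its partial sums lie in one of the $Q+1$ sets of $Q+1$ consecutive integers that contain zero. The adjacency matrix of a path on $Q+1$ vertices has norm $2\cos(\pi/(Q+2))$. So at most $(Q+1)(2\cos(\pi/(Q+2)))^T$ sequences with the given total qualify. The expected number of colorings with interval discrepancy at most $Q$ is therefore at most
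\[
O(T^{d/2})\Big(2\cos^d\frac\pi{Q+2}\Big)^T=o(1) .
\]
As $\idisc(\pi)\ge1$ always, we conclude that $\idisc(\pi)\ge2\beta_d-2$ with high probability. Hence $\disc(\pi)\ge\beta_d-1$, and $\disc(\pi)$ is an integer.
\end{proof}

\section{Worst-Case Permutations: A Lower Bound}\label{sec:worst}

The construction combines the ternary permutations of \cite{NNN12} with the Hadamard lower bound \cite{Spe85}. The idea of analyzing these permutations through a mean square is due to Franks \cite{Fra21}.

\begin{lemma}\label{lem:worst}
For every power of two $m$ and every $L\ge1$, there are $3m$ permutations of $m3^L$ points with discrepancy at least $\sqrt{mL}/28$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $m$ be the largest power of two that is at most $d/3$, and let $L=\lfloor\log_3(T/m)\rfloor\ge1$. Take the permutations from Lemma~\ref{lem:worst}, append the remaining points at the end of each, and add arbitrary permutations until there are $d$. Neither operation decreases the discrepancy, and $mL=\Omega(d\log(2T/d))$.
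\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:worst}]
Let $W$ be an $m\times m$ Hadamard matrix. The points are the pairs $(x,a)$ with $x\in\Z_3^L$ and $a\in[m]$. For $\sigma\in\Z_3$, order the digits as $\sigma,\sigma+1,\sigma+2$, and let $\prec_\sigma$ be the resulting lexicographic order on $\Z_3^L$. For each row $j\in[m]$ and each $\sigma$, define a permutation as follows. First list the points with $W_{ja}=1$, sorted by $x$ under $\prec_\sigma$. Then list the points with $W_{ja}=-1$, sorted in the same way.

Fix a coloring $\chi$ whose prefix sums are all at most $\Delta$ in absolute value. For a word $p$ of length at most $L$, let $u_p(a)$ be the sum of $\chi(x,a)$ over all $x$ that begin with $p$. Every $u_p(a)$ is odd, so
\begin{equation}\label{eq:odd}
\frac1m\sum_{j\in[m]}(Wu_p)_j^2=\|u_p\|_2^2\ge m .
\end{equation}

Now fix $j$ and write $S_p=(Wu_p)_j$. The sum of $S_x$ over an initial segment of $\prec_\sigma$ is a prefix sum of one of our permutations minus an interval sum of the same permutation. So it is at most $3\Delta$ in absolute value. In particular, $|S_\emptyset|\le3\Delta$ and $|S_x|\le6\Delta$ for every $x\in\Z_3^L$.

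For $x\in\Z_3^L$, let $S_l^\pm=S_{(x_1,\ldots,x_{l-1},x_l\pm1)}$ be the sums of the two siblings at level $l$. The digit $x_l-1$ precedes $x_l$ in two of the three orders, and the digit $x_l+1$ precedes it in one. Therefore
\[
\sum_{\sigma\in\Z_3}\ \sum_{x'\prec_\sigma x}S_{x'}=\sum_{l=1}^L(2S_l^-+S_l^+),
\qquad
S_\emptyset-S_x=\sum_{l=1}^L(S_l^-+S_l^+) .
\]
Twice the first identity minus three times the second shows that
\[
F(x):=\sum_{l=1}^L(S_l^--S_l^+)\qquad\text{satisfies}\qquad|F(x)|\le18\Delta+27\Delta=45\Delta .
\]

Choose $x$ uniformly at random and condition on $x_1,\ldots,x_{l-1}$. If the three children have sums $y_0,y_1,y_2$, then $S_l^--S_l^+$ is uniform on their three cyclic differences. It has mean zero and second moment $y_0^2+y_1^2+y_2^2-(y_0+y_1+y_2)^2/3$. So $F$ is a sum of martingale differences. With $a_l=\E[S_{(x_1,\ldots,x_l)}^2]$, we get
\[
\E[F^2]=\sum_{l=1}^L\Big(3a_l-\frac{a_{l-1}}3\Big)\ge\frac83\sum_{l=1}^La_l-3\Delta^2 .
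\]
Averaging over $j$ and using \eqref{eq:odd} gives $2025\Delta^2\ge8mL/3-3\Delta^2$. Hence $\Delta\ge\sqrt{mL}/28$.
\end{proof}

\section{Open Problems and Directions}\label{sec:open}

\paragraph{The worst case.}
Theorem~\ref{thm:worst} together with \cite{NNN12} gives the lower bound $\Omega(\sqrt{d\log T}+\log T)$ for $T\ge d^2$. An upper bound of this order would have to keep the errors of the $\log T$ partial coloring rounds from adding up.

\medskip\noindent\textbf{Question 1.} \emph{Does every family of $d$ permutations have discrepancy $O(\sqrt{d\log T}+\log T)$?}

\paragraph{Algorithms.}
Our proof shows that good colorings exist, but gives no efficient way to find one.

\medskip\noindent\textbf{Question 2.} \emph{Can a coloring of three random permutations with bounded discrepancy be found in polynomial time?}

\paragraph{Small and growing $d$.}
Since $\beta_3\approx2.40$, three random permutations have discrepancy at least $2$ with high probability. At the other extreme, our local limit estimates are not uniform in $d$.

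\medskip\noindent\textbf{Question 3.} \emph{Is the discrepancy of three random permutations equal to $2$ with high probability? How fast can $d$ grow with $T$ while the discrepancy remains $(1+o(1))\beta_d$?}

\paragraph{Dependent coordinates.}
Our analysis uses the independence of the permutations throughout.

\medskip\noindent\textbf{Question 4.} \emph{If the points are drawn from a fixed distribution with a bounded density on $[0,1]^d$, is the discrepancy still bounded independently of $T$?}

\end{document}
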